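\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Oh{\mathcal O}
\newcommand\Z{\mathbb Z}
\newcommand\C{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\A{\mathbb A}
\newcommand\Gm{\mathbb G_m}
\newcommand\sM{\mathcal M}
\newcommand\sP{\mathcal P}
\newcommand\ep{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ed}{ed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

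\title{Numerical Campedelli surfaces with torsion $\Z/6$:\\
existence and rationality in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that numerical Campedelli surfaces with torsion $\Z/6$ exist in every
characteristic, that their moduli space is a rational variety of dimension six,
and that the moduli stack of their canonical models is smooth over $\Z$.
Section~\ref{sec!ring} describes the canonical ring of the six to one cover, and
Section~\ref{sec!stack} the moduli stack. The surfaces are constructed in
Section~\ref{sec!construction}, and Section~\ref{sec!final} lists what is left open.
\end{abstract}

\section{Introduction}

By a numerical Campedelli surface over an algebraically closed field $k$ we mean a
smooth minimal surface of general type with $K^2=2$ and $h^1(\Oh)=h^2(\Oh)=0$.
Its torsion is the torsion subgroup of its Picard group. Over $\C$ the algebraic
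fundamental group has at most nine elements (cf.~\cite{BPHV} Chap.~VII.10), and the
orders nine and eight are described in \cite{MP} and \cite{MPR}. Neves and
Papadakis \cite{NP} used unprojection, with a computer check of smoothness, to
construct a family of complex surfaces with torsion $\Z/6$, and raised the problem
of classifying all such surfaces. In positive characteristic, simply connected
examples are given in \cite{LN}.

The present work extends the existence theorem of \cite{NP} to every characteristic,
including $2$ and $3$, and determines the moduli. For every $k$, the moduli space of
numerical Campedelli surfaces with torsion $\Z/6$ is a nonempty, irreducible, normal
and \emph{rational} variety of dimension six. The moduli stack of their canonical
models is \emph{smooth over $\Z$}, so all of these lift to characteristic zero.
Once a generator of the torsion is chosen, the complement of a divisor in this stack
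is an open subscheme of a toric scheme, and we write down its universal family. The
surfaces of \cite{NP} lie in that divisor. No computer calculation is used.

We regard the canonical ring of the six to one cover, which is a $\mu_6$-torsor, as
a module over the coordinate ring of $\PP^4$. Its resolution is self-dual of length
two, and the freeness of the action leaves only three normal forms for it.

These are found in Section~\ref{sec!ring}. In Section~\ref{sec!stack} we solve the
equations for the first normal form and bound the deformations of the other two
(Theorem~\ref{thm!stack}). In Section~\ref{sec!construction} we find smooth surfaces
by a degeneration, and deduce the main result, Theorem~\ref{thm!main}.

The use of the curves in $|K+\sigma|$, for $\sigma$ a torsion class, follows Miyaoka
\cite{Mi} and Reid \cite{Re}. Self-dual resolutions of canonical rings and the rank
condition are due to Catanese \cite{Ca}, and in codimension two to Grassi \cite{Gr}.
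For complex canonical surfaces in $\PP^4$ see B\"ohning \cite{Bo}, who also describes
earlier work of Ciliberto and Ro\ss berg. The pair of Hankel and Toeplitz matrices in
our equations is familiar from special instanton bundles \cite{OS}. Quotients by
$\mu_p$ were used by Lang \cite{La} to construct Godeaux surfaces.

\section{The canonical ring of the six to one cover}\label{sec!ring}

\begin{notation}
The field $k$ is algebraically closed, of any characteristic.
\begin{enumerate}
\item[(1)] $X$ is the canonical model of a numerical Campedelli surface, $K=K_X$, and
$\tau\in\Pic X$ has order six. As $X$ has rational double points, it has the same
torsion as the minimal model, and line bundles on $X$ keep their cohomology when
pulled back.
\item[(2)] $S=\Spec\bigoplus_{i\in\Z/6}\Oh_X(i\tau)$ is the associated torsor under
$G=\mu_6$. It is Gorenstein, and $\omega_S$ is the pullback of $\omega_X$. It is
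integral, since generically it extracts a sixth root of a function which is neither
a square nor a cube.
\item[(3)] $R=\bigoplus R_{n,i}$, with $R_{n,i}=H^0(X,nK+i\tau)$, is the canonical
ring of $S$. An element of $R_{n,i}$ has \emph{degree} $n$ and \emph{character} $i$,
and is \emph{even} or \emph{odd} according to the parity of $i$. All generators and
relations are chosen bihomogeneous.
\end{enumerate}
\end{notation}

The aim of this section is to prove the following theorem, together with the normal
forms of Propositions~\ref{prop!nf0} and~\ref{prop!nf1}.

\begin{theorem}\label{thm!ring}
With the above notation, the following hold.
\begin{enumerate}
\item $H^1(nK+i\tau)=0$ for all $n,i$. Hence $R$ is a Gorenstein domain with
$\omega_R\cong R(1)$, the space $R_1$ has a basis $x_1,\dots,x_5$ with $x_i$ of
character $i$, and $\dim R_{n,i}=1+n(n-1)$ for $n\geq2$.
\item The $x_i$ define a finite birational morphism from $S$ onto a surface
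$\Sigma\subset\PP^4$ of degree $12$.
\item The torsion of $X$ is generated by $\tau$.
\end{enumerate}
\end{theorem}

\subsection{Generators and relations}

\begin{lemma}\label{lem!curves}
Let $H$ be an effective Cartier divisor numerically equivalent to $K$. Then $H$ has no
component in common with any other such divisor. Moreover, a nonzero section of a
torsion line bundle on $H$ vanishes nowhere.
\end{lemma}

\begin{proof}
Pull two such divisors back to the minimal model and remove their common part. What
remains are numerically equivalent nonzero effective divisors $E,E'$ with
$E^2=EE'\geq0$. A common component on $X$ would give $KE\leq1$. Since
$E^2\equiv KE \pmod 2$, this contradicts the index theorem.

The pullback of $H$ is nef and big, hence $1$-connected. On a $1$-connected divisor, a
nonzero section of a line bundle of degree zero on each component has no zeros
(\cite{BPHV} Chap.~II.12; the argument is valid in any characteristic).
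\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm!ring}(a)]
For a torsion class $\sigma\neq0$, Riemann--Roch gives
$h^0(K+\sigma)=1+h^1(-\sigma)$. A curve $H\in|K+\sigma|$ has $h^0(\Oh_H)=1$ by
Lemma~\ref{lem!curves}. As $H^1(\Oh_X)=0$, we get
\begin{equation}\label{eq!van}
H^1(-K-\sigma)=0,\qquad h^0(2K+\sigma)=3 .
\end{equation}
For $i\neq0$ choose $0\neq x_i\in R_{1,i}$, with divisor $H_i$. If $R_{1,i}$ contains a
pencil and $\dim R_{2,2i}=3$, then each element of $R_{2,2i}$ is a product of two
members of the pencil. For $i\neq3$, the element $x_{i+3}^2$ then contradicts
Lemma~\ref{lem!curves}. So $H^1(i\tau)=0$ for $i\neq3$.

Next, $H^0(H_1,2\tau)\subset H^1(-K+\tau)=0$. Thus $\tau$ is nontrivial on $H_1$, and
$H^0(H_1,\tau)=0$. It follows that $H^1(-K)\subset H^1(\tau)=0$, so $\dim R_{2,0}=3$,
and the element $x_1x_5$ settles the case $i=3$ as before.

Finally let $n\geq1$. Multiplication by $x_2^n$ is injective on
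$H^0(H_1,-nK+i\tau)$, and produces sections of a torsion bundle which vanish on
$H_1\cap H_2\neq\emptyset$. So this space is zero, and $H^1(-(n+1)K+(i-1)\tau)$ injects
into $H^1(-nK+i\tau)$. Induction and Serre duality finish the proof.
\end{proof}

By Lemma~\ref{lem!curves}, any two of the $x_i$ form a regular sequence in $R$. In
particular, a bihomogeneous element vanishing on the scheme $H_i\cap H_j$ lies in
$(x_i,x_j)$.

\begin{lemma}
The $x_i$ have no common zero.
\end{lemma}

\begin{proof}
A common zero $p$ lies on the scheme $Z=H_2\cap H_3$, of length two. Suppose that
$Z=\{p,p'\}$ with $p'\neq p$. The section $x_1x_5^2$ of $K+H_2+H_3$ vanishes at $p$,
hence at $p'$ by the Cayley--Bacharach property. So $x_1$ or $x_5$ lies in
$(x_2,x_3)$, which is absurd. If $Z$ is supported at $p$, then $x_1^2\in(x_2,x_3)$. By
characters $x_1^2$ is then a multiple of $x_3x_5$, against Lemma~\ref{lem!curves}.
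\end{proof}

Thus $R$ is finite over $P=k[x_1,\dots,x_5]$, and $S$ maps onto a nondegenerate
surface $\Sigma$. The five coordinate points of $\PP^4$ are fixed by $G$, so
\begin{equation}\label{eq!six}
\text{the fibre of $S$ over a coordinate point has length divisible by $6$.}
\end{equation}

\begin{lemma}\label{lem!quadrics}
The space of quadrics containing $\Sigma$ has dimension $\nu\leq1$. If $\nu=1$, the
quadric $Q$ is a combination, with nonzero coefficients, of one of the triples
\[
(x_3^2,\ x_1x_5,\ x_2x_4),\qquad (x_1^2,\ x_3x_5,\ x_4^2),\qquad
(x_5^2,\ x_1x_3,\ x_2^2).
\]
\end{lemma}

\begin{proof}
These are the quadratic monomials of characters $0,2,4$. Each odd character has only
two. Lemma~\ref{lem!curves} excludes binomial relations, so there is at most one
quadric for each triple, and no other.

Suppose there are two. They are irreducible, so $\deg\Sigma$ is $3$ or $4$. A surface
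of degree $3$ lies on three quadrics, hence on the first one. That quadric is smooth,
so it contains only surfaces of even degree. Thus $\Sigma$ is the complete intersection
of the two quadrics. By inspection it passes through one of the coordinate points
$x_1,x_3,x_5$ and is smooth there. Over this point $S\to\Sigma$ is flat of degree $3$,
contradicting (\ref{eq!six}).
\end{proof}

From now on we write
\[
(u,a,t,b,v)=(x_1,x_2,x_3,x_4,x_5),
\]
so that $t,u,v$ are odd and $a,b$ are even. We set $P'=k[t,u,v]$ and
$R/(a,b)=R'\oplus R''$, where $R'$ collects the pieces with $n\equiv i \pmod 2$ and
$R''$ the others. Both are Cohen--Macaulay $P'$-modules of dimension one.

\begin{prop}\label{prop!res}
The minimal resolution of $R$ over $P$ has the form
\[
0\to P(-4)^{3+\nu}\oplus P(-6)\to P(-2)^\nu\oplus P(-3)^8\oplus P(-4)^\nu
\to P\oplus P(-2)^{3+\nu}.
\]
The generators are $1$, elements $y_0,y_1,y_2$ of characters $1,3,5$ and, if $\nu=1$,
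an element $w$ with the character of $Q$. The cubic relations have characters
$3,5,1,3$ and $0,4,2,0$. No coordinate point lies on $\Sigma$.
\end{prop}

\begin{proof}
We may compute modulo $(a,b)$. The Hilbert function of $R'$ is $1,3,6,6,\dots$, and in
each positive degree the three possible characters occur equally often. So $R'$ has
regularity two, and the numerator of its Hilbert series is $1-4T^3+3T^4$. It has
$\nu\leq1$ relations of degree two, hence no second syzygy of degree three. Its
resolution is therefore
\[
0\to P'(-4)^3\to P'(-2)^\nu\oplus P'(-3)^4\to P'\oplus P'(-2)^\nu ,
\]
with cubic relations of characters $3,5,1,3$. The generator of $\omega_P$ has character
$1+\dots+5\equiv3$. Hence duality exchanges $R'$ with $R''$, and exchanges the
bidegrees $(n,i)$ and $(6-n,3-i)$ in their resolutions. This gives the stated shape.
As $R$ has at most five generators, the last claim follows from (\ref{eq!six}).
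\end{proof}

\subsection{Normal forms}

In this subsection $(X,\tau)$ may be a flat family over a Noetherian local ring $O$,
and $\nu$ refers to the closed fibre. By Theorem~\ref{thm!ring}(a) the $R_{n,i}$ are
free and commute with base change, so the resolution lifts to $O$. If $\nu=1$, the
relation of degree two becomes $Q-\delta w$ with $\delta\in O$. We say that the family
has \emph{quadric type} if $\delta=0$, and we assume this whenever $\nu=1$.

Put $M=R/(P\cdot1)$. We write the relations of degree at least three as
\[
o_k=C_k,\qquad e_k=D_k\qquad(0\leq k\leq3),\qquad\text{and, if $\nu=1$,}\quad f=F.
\]
Here $C_k,D_k,F\in P$, while the \emph{linear parts} $o_k,e_k,f$ are combinations of
the generators other than $1$. The $o_k$ are odd and the $e_k$ are even. The linear
parts present $M$.

\begin{lemma}\label{lem!dual}
Duality gives a perfect skew pairing on the cubic generators of the module of
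relations, well defined up to a unit. If the odd and even ones are chosen as dual
bases, and $f$ is chosen suitably, then
\begin{gather}
\textstyle\sum_k\,(e_k\otimes o_k-o_k\otimes e_k)=0,\label{eq!I1}\\
\textstyle\sum_k\,(C_ke_k-D_ko_k)=Qf\qquad(=0\text{ if }\nu=0).\label{eq!I2}
\end{gather}
\end{lemma}

\begin{proof}
Let $(F_\bullet,d)$ be the resolution. Multiplication followed by the trace
$R\to P(-6)[2]$ is represented by a chain map $F_\bullet\otimes F_\bullet\to P(-6)[2]$.
By minimality this identifies $F_\bullet$ with its dual. Since $R$ is commutative, the
chain map is homotopic to its composite with the signed exchange of factors. A
homotopy changes the value on two cubic generators of $F_1$ by a constant lying in
$(x_1,\dots,x_5)$, that is, by zero. So the pairing on these generators is well defined
and skew. It matches character $i$ with $3-i$.

The inverse of the pairing on $F_1$ is an element of $F_1\otimes F_1$ of degree six,
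killed by $d\otimes d$. It is the standard skew tensor on the cubic relations plus
terms $Q\otimes r+r'\otimes Q$, where $r$ involves the quartic relation with a unit
coefficient. Take $\pm r$ as the quartic relation. The two identities are then
components of the equation given by $d\otimes d$.
\end{proof}

If $\nu=0$, let $o_0,o_3$ be the linear parts of character $3$. They are combinations
of $ay_0$ and $by_2$; let $\delta\in O$ be their determinant. The family has
\emph{ordinary type} if $\delta$ is a unit, and \emph{cubic type} if $\delta=0$.

\begin{prop}\label{prop!nf0}
In these two cases we can arrange that $o=By$ and $e=Ay$, where $\theta$ is a unit and
\begin{align*}
B&=\begin{pmatrix}a&0&0\\b&a&0\\0&b&a\\0&0&b\end{pmatrix},&
A&=\begin{pmatrix}c_0v&t&u\\t&u&v\\u&v&\theta t\\v&\theta t&c_1u\end{pmatrix}
&&\text{(ordinary type)},\\
B&=\begin{pmatrix}a&0&\theta b\\b&a&0\\0&b&a\\0&0&0\end{pmatrix},&
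A&=\begin{pmatrix}\theta^{-1}v&t&u\\t&u&v\\u&v&\theta t\\m_0v&0&m_1u\end{pmatrix}
&&\text{(cubic type)},
\end{align*}
with $m_0=1$ or $m_1=1$. Let $\Delta_k$ be $(-1)^k$ times the minor of $A$ omitting row
$k$. We can also arrange that $C=\lambda\Delta+(C'_0,0,0,C'_3)$, with $\lambda$ a unit and
\begin{equation}\label{eq!C}
C'_0=\alpha_0ub^2+\beta_0tab+\gamma_0va^2,\qquad
C'_3=\alpha_1ub^2+\beta_1tab+\gamma_1va^2 .
\end{equation}
\end{prop}

\begin{proof}
As $M$ vanishes at the coordinate points, each product $x_iy_j$ occurs with a unit
coefficient in a relation of its character. Rescaling gives $o_1=by_0+ay_1$ and
$o_2=by_1+ay_2$. Define $e^a,e^b$ by
$e_0\otimes o_0+e_3\otimes o_3=e^a\otimes ay_0+e^b\otimes by_2$. By (\ref{eq!I1}), the
matrices with rows $e^a,e_1,e_2$ and $e_1,e_2,e^b$ are symmetric. After rescaling
$t,u,v$, the rows $e^a,e_1,e_2,e^b$ therefore form the first matrix $A$.

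In the ordinary case take $o_0=ay_0$ and $o_3=by_2$. In the cubic case take $o_3=0$ and
$o_0=ay_0+cby_2$. Then $e^b=ce^a$, so $c=\theta$ and $c_0=\theta^{-1}$. Subtracting a
multiple of $e_0$ from $e_3$ removes its middle entry.

The matrix $A$ presents $R''$, so on the closed fibre the $\Delta_k$ have finitely many
common zeros in $\PP^2$. Hence $m_0$ or $m_1$ is a unit, which we scale to $1$. Also
$\Delta$ generates $\ker A^t$, by the Hilbert--Burch theorem. So (\ref{eq!I2}) gives
$C\equiv\lambda\Delta$ modulo $(a,b)$, and $\lambda$ is a unit because $\Sigma$ does not
contain the plane $a=b=0$. By parity, $C'=C-\lambda\Delta$ is quadratic in $a,b$.
Finally, we may add to $y_0,y_1,y_2$ elements of $\langle va,tb\rangle$,
$\langle ua,vb\rangle$, $\langle ta,ub\rangle$ respectively. There is exactly one way of
doing so which cancels $C'_1\in\langle ua^2,vab,tb^2\rangle$ and
$C'_2\in\langle ta^2,uab,vb^2\rangle$.
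\end{proof}

For quadric type we change notation, in order to treat the three triples at once. Let
$x_j$ be the odd variable whose square occurs in $Q$. Give bidegree $(n,i)$ the
\emph{weight} $\pm(i-nj)\in\Z/3$. Index by their weights the odd variables
$\xi_0,\xi_1,\xi_2$, the odd generators $\eta_0,\eta_1,\eta_2$ of degree two, and the two
even variables $\zeta_i$. Choose the sign so that the missing symbol is $\zeta_0$ or
$\zeta_2$, and set that symbol equal to zero. Then $Q,w,f$ have weight $0$, and $f$ is
odd. We number the cubic relations so that $o_k$ has weight $k$ and $e_k$ has weight
$-k$. Put $N(\xi)=\xi_0^2-\xi_1\xi_2$.

\begin{prop}\label{prop!nf1}
For quadric type we can arrange that $Q=N(\xi)+\kappa N(\zeta)$, with $\kappa$ a unit, and
\begin{align*}
o_0&=\xi_0w+\zeta_0\eta_0+\zeta_1\eta_2,& e_0&=-\xi_0\eta_0-\xi_1\eta_2-\kappa\zeta_0w,\\
o_1&=\xi_1w-\zeta_0\eta_1-\zeta_1\eta_0,& e_1&=\xi_0\eta_2+\xi_2\eta_0+\kappa\zeta_2w,\\
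o_2&=\xi_2w+\zeta_0\eta_2+\zeta_2\eta_0,& e_2&=-\xi_0\eta_1-\xi_1\eta_0+\kappa\zeta_1w,\\
o_3&=\xi_0w-\zeta_0\eta_0-\zeta_2\eta_1,& e_3&=\xi_0\eta_0+\xi_2\eta_1-\kappa\zeta_0w.
\end{align*}
\end{prop}

\begin{proof}
Rescale so that $Q=N(\xi)+\kappa'N(\zeta)$. Write $o_k=l_k(\xi)w+B_k$ and
$e_k=A_k+l'_k(\zeta)w$, with $A_k,B_k$ linear in $\eta$.

\emph{Step 1.} We determine $l$ and $A$. On the closed fibre the $A_k$ have generic rank
three. Otherwise $R''$, which is presented by the $A_k$ and one further relation, would
be supported on at least a curve in $\PP^2$. Since $M$ vanishes at the coordinate
points, we may take $l=(\xi_0,\xi_1,\xi_2,0)$. By (\ref{eq!I1}) we have $\sum l_kA_k=0$,
so there are $Y_i=n_i\eta_i$ with $n_i\in O$ such that
\[
A_0=\xi_2Y_1-\xi_1Y_2,\qquad A_1=\xi_0Y_2+\xi_2Y_0,\qquad A_2=-\xi_0Y_1-\xi_1Y_0 .
\]
Write $A_3=k_0\xi_0\eta_0+k_1\xi_2\eta_1+k_2\xi_1\eta_2$. Substitute $\zeta=0$ and
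$\xi=(1,s,s^{-1})$, so that $C$ becomes $(\bar C_0,s\bar C_1,s^{-1}\bar C_2,\bar C_3)$.
Then (\ref{eq!I2}) reads
\[
n_0(\bar C_2-\bar C_1)=k_0\bar C_3,\quad n_1(\bar C_2-\bar C_0)=k_1\bar C_3,\quad
n_2(\bar C_0-\bar C_1)=k_2\bar C_3 .
\]
On the closed fibre $\bar C_3\neq0$, because $C_3$ gives a minimal relation of $R'$. So
there $n_i=0$ would force $k_i=0$, contradicting the rank. We may thus take all
$n_i=1$, and then $k_0=k_1+k_2$. Replacing $e_3$ by $e_3+k_2e_0$ gives
$A_3=k_0(\xi_0\eta_0+\xi_2\eta_1)$. Again by the rank $k_0$ is a unit, which we scale
to $1$. Now replace $e_0$ by $e_0-e_3$. With the dual changes of the $o_k$, both $l$ and
$A$ are as stated.

\emph{Step 2.} The coefficients of $\xi_1,\xi_2,\xi_0$ in the $\eta\otimes\eta$ part of
(\ref{eq!I1}) give
\begin{gather*}
\eta_2\wedge B_0+\eta_0\wedge B_2=0,\qquad \eta_0\wedge B_1+\eta_1\wedge B_3=0,\\
\eta_0\wedge(B_3-B_0)+\eta_2\wedge B_1-\eta_1\wedge B_2=0 .
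\end{gather*}
The solutions are the stated $B_k$, with each $\zeta_i$ replaced by a multiple
$b_i\zeta_i$. Each $b_i$ is a unit, since $f$ alone cannot kill three generators of $M$
at the coordinate point $\zeta_i$. We rescale $\zeta_i$ to get $b_i=1$. The remaining
part $\sum l'_kB_k=0$ of (\ref{eq!I1}) gives $l'=\kappa(-\zeta_0,\zeta_2,\zeta_1,-\zeta_0)$
for some $\kappa\in O$.

\emph{Step 3.} The element $Qw$ is zero in $M$. It is even of degree four, so it is a
combination of the $o_k$ and $e_k$. These eight forms vanish when $w=1$ and
$(\xi;\eta;\zeta)$ is
\[
(0,\sqrt\kappa,-\sqrt\kappa;\ \sqrt\kappa,0,0;\ 0,1,1)\qquad\text{or}\qquad
(0,1,\kappa;\ 0,1,-\kappa;\ 1,0,0),
\]
according as $\zeta_0$ or $\zeta_2$ is missing. There $Q=\pm(\kappa-\kappa')$, so
$\kappa=\kappa'$.
\end{proof}

We return to $O=k$. For quadric type, let $M_3$ be the module presented by the $o_k$ and
$e_k$, so that $M=M_3/Pf$. For $i=1,2$, if $\zeta_i$ is present, let $\Lambda_i$ be the
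line on which all coordinates other than $\xi_i,\zeta_i$ vanish.

\begin{lemma}\label{lem!M3}
The support of $M_3$ has codimension at least two and does not contain $\Sigma$. At all
but finitely many points of $\Sigma$, the module $M_3$ is generated by $w$.
\end{lemma}

\begin{proof}
Modulo $w$, the eight relations are, up to sign, the entries of
\[
\begin{pmatrix}\eta_2&\eta_0\\\eta_0&\eta_1\end{pmatrix}
\begin{pmatrix}\xi_1&\xi_0&\zeta_1&\zeta_0\\\xi_0&\xi_2&\zeta_0&\zeta_2\end{pmatrix}.
\]
So $M_3/Pw$ is supported where the second matrix has rank one. This locus consists of
the lines $\Lambda_i$ and the conic $\zeta=N(\xi)=0$. Each of these curves contains a
coordinate point, so it does not lie in $\Sigma$. The element $w$ is killed by $Q$, by
Step~3 above. It is also killed by $Q'=\xi_1\zeta_2+\xi_2\zeta_1-2\xi_0\zeta_0$, because
$Q'w=\zeta_2o_1+\zeta_1o_2-\zeta_0(o_0+o_3)$. The quadric $Q'$ is nonzero and odd, so it
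is prime to $Q$ and does not vanish on $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm!ring}(b) and (c)]
For (b) we need $M$ to vanish at the generic point of $\Sigma$. If $\nu=1$ this is
Lemma~\ref{lem!M3}. If $\nu=0$, then $M$ is killed by a nonzero minor of $B$, which is a
product of linear forms.

For (c), let $\sigma$ be a torsion class outside $\langle\tau\rangle$, and put
$E_n=H^0(S,nK+\sigma)$. Then $E_0=0$ and $\dim E_1\geq6$. By (\ref{eq!van}) we have
$\dim E_2=18$ and $H^1(S,-K+\sigma)=0$. Take linear forms $l_1,l_2,l_3$ without common
zero on $S$. Their Koszul complex shows that $E_1^{\oplus3}\to E_2$ is injective. So it
is bijective, and $\dim E_1=6$. Hence $k[l_1,l_2,l_3]E_1$ is a $P$-module, of rank at
most $6$ over $k[l_1,l_2,l_3]$. But it contains a copy of the coordinate ring of
$\Sigma$, which has rank $12$.
\end{proof}

\section{The moduli stack}\label{sec!stack}

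Let $\sM$ be the algebraic stack over $\Z$ of flat families of pairs $(X,\tau)$ as
above, $\tau$ being a section of the relative Picard scheme. Since
$H^1(\Oh_X)=H^2(\Oh_X)=0$, the class $\tau$ extends uniquely to each infinitesimal
deformation of $X$. By Theorem~\ref{thm!ring}(c), $\sM$ is an \'etale double cover of
the stack of canonical models with torsion $\Z/6$. Let $\sM^\circ\subset\sM$ be the open
substack of ordinary type.

\begin{defn}\label{dfn!P}
Consider parameters $c_0,c_1,\mu$ and $g=(\alpha_0,\alpha_1,\beta,\gamma_0,\gamma_1)$ with
\begin{equation}\label{eq!lin}
c_0\alpha_0+\alpha_1+\gamma_0+c_1\gamma_1=0 .
\end{equation}
Take $A,B,\Delta$ of ordinary type with $\theta=1$, and $C'_0,C'_3$ as in (\ref{eq!C})
with $\beta_0=-\beta_1=\beta$. The \emph{standard relations} are
\begin{equation}\label{eq!std}
By=\Delta+(C'_0,0,0,C'_3),\qquad Ay=D'+\mu\,(b^3,-ab^2,a^2b,-a^3),
\end{equation}
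where
\begin{align*}
D'_0&=(c_0\gamma_0+\gamma_1)v^2a+\bigl((c_0-1)\beta-\gamma_0-\gamma_1\bigr)tvb,\\
D'_1&=(\gamma_0+\gamma_1)tva+(c_0\alpha_0+\alpha_1)uvb,\\
D'_2&=(\gamma_0+c_1\gamma_1)uva+(\alpha_0+\alpha_1)tub,\\
D'_3&=\bigl((1-c_1)\beta-\alpha_0-\alpha_1\bigr)tua+(\alpha_0+c_1\alpha_1)u^2b .
\end{align*}
We denote by $\sP$ the scheme of parameters with $g\neq0$ and $\mu\neq0$, modulo
$(g,\mu)\sim(\rho g,\rho^2\mu)$ for $\rho\in\Gm$. Eliminating $\alpha_1$ shows that $\sP$ is
the product of $\A^2_\Z$ with a $\Gm$-bundle over $\PP^3_\Z$.
\end{defn}

\begin{theorem}\label{thm!stack}
The stack $\sM$ is smooth over $\Z$ of relative dimension six, and the complement of
$\sM^\circ$ is a divisor, smooth over $\Z$. The stack $\sM^\circ$ is isomorphic to an open
subscheme of $\sP$, over which $R$ is presented by the standard relations.
\end{theorem}

We first record two consequences of the ring structure on $R$. The second is a form of
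the rank condition. As usual, $\ep^2=0$.

\begin{lemma}\label{lem!rank}
\begin{enumerate}
\item In any family, the presentation of the $P$-module $R$ determines its
multiplication.
\item Suppose that a deformation $R_\ep$ of $R$ over $k[\ep]$ has the same relations as
$R$, except that $\ep\Phi$, with $\Phi\in P$, is added to one of them. Let $O'$ be a
$P$-algebra such that $M\otimes O'\cong O'$, and over which the linear part of this
relation is a combination of the other linear parts. Then $\Phi=0$ in $O'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Work over a local base. By Theorem~\ref{thm!ring}(b), the Fitting ideal of $M$
contains a form $\varphi$ which is nonzero in the closed fibre of $R$. By flatness
$R\subset R[\varphi^{-1}]$, and the latter is a quotient of $P[\varphi^{-1}]$.

(b) Subtracting that combination leaves a relation $(\varphi+\ep\Phi)\cdot1=0$ in the
algebra $R_\ep\otimes_P O'$, with $\varphi\in O'$. So $\varphi+\ep\Phi$ kills this algebra,
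and hence its quotient module $(M\otimes O')[\ep]\cong O'[\ep]$.
\end{proof}

In both cases of Proposition~\ref{prop!nf0}, the rescalings of the generators which
preserve the shape of $o_1,o_2,e_1,e_2$ are
\begin{equation}\label{eq!torus}
(v,u,t)\mapsto\rho_x(v,\omega u,\omega^2t),\qquad (a,b)\mapsto\rho_z(a,\omega b),\qquad
y_j\mapsto\rho_y\omega^jy_j .
\end{equation}
They form a torus of dimension four. It preserves the whole normal form, after the
relations are rescaled, and it divides $\theta$ by $\omega^3$.

\begin{prop}\label{prop!mono}
There is a monomorphism $\sM^\circ\to\sP$ such that $R$ is presented by the standard
relations.
\end{prop}

\begin{proof}
After a faithfully flat base change, we use (\ref{eq!torus}) to get $\theta=\lambda=1$.
Write $D=D'+D''$, with $D'$ linear and $D''$ cubic in $a,b$. Then (\ref{eq!I2}) says that
$B^tD''=0$ and
\[
A_{0j}C'_0+A_{3j}C'_3=aD'_j+bD'_{j+1}\qquad(j=0,1,2).
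\]
The first equation gives $D''=\mu(b^3,-ab^2,a^2b,-a^3)$. Here $\mu$ is a unit, since
$\Sigma$ does not contain the line $t=u=v=0$. In the others, compare the coefficients of
$a^2,ab,b^2$. They determine $D'$, and impose the single condition
\[
(\beta_0+\beta_1)t^2=(c_0\alpha_0+\alpha_1+\gamma_0+c_1\gamma_1)uv .
\]
The result is Definition~\ref{dfn!P}.

Suppose that $g=0$ on some fibre. The relations are then homogeneous for the
$\Z/4$-grading in which $t,u,v$ have degree $0$, $a,b$ have degree $1$, and the $y_j$
have degree $3$. By Lemma~\ref{lem!rank}(a) this grades the ring $R$. As $R/(a,b)$ has
only degrees $0$ and $3$, each $y_j^2$ lies in $(a,b)$. So the points of $S$ with $a=b=0$
are fixed by $\mu_2$, a contradiction.

The normal form is unique up to (\ref{eq!torus}) with $\omega^3=1$ and
$\rho_y\rho_z=\rho_x^3$. Such a change fixes $c_0,c_1$ and replaces $(g,\mu)$ by
$(\rho g,\rho^2\mu)$, where $\rho=\rho_x^2/\rho_z^2$. By descent we get a morphism to $\sP$.
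Two families with the same image have locally the same presentation, hence isomorphic
rings. The changes with $\rho=1$ form the group $\Gm\times G$ defining the two gradings,
which acts trivially on $X$. So there is exactly one isomorphism between the two
families of pairs.
\end{proof}

For a $k$-point of an algebraic stack over $k$, let $\ed$ be the dimension of its space
of first order deformations minus that of its infinitesimal automorphisms. Equivalently,
$\ed$ is the dimension of the tangent space of a smooth chart minus the relative
dimension of the chart. The next proposition is proved in Subsection~\ref{sub!special}.

\begin{prop}\label{prop!special}
At a point of cubic or quadric type, the substack $\{\delta=0\}$ of $\sM_k$ has
$\ed\leq5$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm!stack}]
Let $t^i=\dim\Ext^i(\Omega_X,\Oh_X)$. As $X$ is a reduced local complete intersection,
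these groups for $i=0,1,2$ control automorphisms, deformations and obstructions, also in
mixed characteristic. Riemann--Roch (\cite{Fu} Corollary~18.3.1) gives
\[
t^0-t^1+t^2=2K^2-10\chi(\Oh_X)=-6 .
\]
So $\ed\sM_k=6+t^2$. On the other hand $\ed\sM_k\leq6$ at every point, by
Propositions~\ref{prop!mono} and~\ref{prop!special}. Hence $t^2=0$, and $\sM$ is smooth
over $\Z$ of relative dimension six. Proposition~\ref{prop!special} now shows that the
local equation $\delta$ of $\sM\setminus\sM^\circ$ has nonzero differential on the fibres.
Finally, $\sM^\circ\to\sP$ is a monomorphism whose source and target are smooth of the
same relative dimension. It is therefore \'etale, hence an open immersion.
\end{proof}

\subsection{The proof of Proposition~\ref{prop!special}}\label{sub!special}

The bigraded algebras $R$ form a gerbe over $\sM$ with group $\Gm\times G$. This gerbe is
smooth of relative dimension $-1$, so we must prove that $\ed\leq4$ for the stack of
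algebras with $\delta=0$.

No roots were extracted in reaching the normal forms of Propositions~\ref{prop!nf0}
and~\ref{prop!nf1}. So every deformation of $R$ over $k[\ep]$ with $\delta=0$ has a
presentation in normal form lifting a given one of $R$. Let $V$ be the vector space of
these presentations, modulo the \emph{trivial changes}: adding $\ep$ times a quadric to a
generator of degree two, and adding to a relation $\ep$ times multiples of relations of
lower degree.

A torus $T$ of dimension four rescales the generators and preserves the normal form. For
cubic type it is (\ref{eq!torus}). For quadric type it multiplies $\xi,\zeta,\eta,w$ by
$\rho_x,\rho_z,\rho_y,\rho_y\rho_z/\rho_x$, and the variables of index $1$ and $2$ by further
factors $\omega$ and $\omega^{-1}$. The image of $\operatorname{Lie}T\to V$ consists of
trivial deformations, and the kernel injects into the infinitesimal automorphisms of
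$R$. Thus $\ed\leq\dim V-4$, and it suffices to show that $\dim V\leq8$.

\paragraph{Cubic type.}
We may assume that $\theta=1$ for $R$ itself. Impose the four linear conditions that
$\theta$, $(m_0:m_1)$, $\lambda$ and $\beta_1$ do not vary. Let $D'$ be the part of $D$
which is linear in $a,b$. By (\ref{eq!I2}), the forms
\[
W_0=v(C'_0+m_0C'_3),\qquad W_1=tC'_0,\qquad W_2=u(C'_0+m_1C'_3)
\]
satisfy $W_j=aD'_j+bD'_{j+1}$, with indices modulo $3$. So the coefficient of $ab$ in
$W_j$ is the sum of those of $b^2$ in $W_{j-1}$ and of $a^2$ in $W_{j+1}$. For the
variations, denoted by dots, this gives
\[
\dot\alpha_0=\dot\beta_0=\dot\gamma_0=0,\qquad
m_1\dot\alpha_1=m_0\dot\gamma_1=m_0\dot\alpha_1+m_1\dot\gamma_1=0 .
\]
Hence $C$ does not vary. The first three rows of $B$ are independent, so by
(\ref{eq!I2}) neither do $D_0,D_1,D_2$. There remains the variation of $D_3$,
\[
\Phi=a(d_1v^2+d_2tu)+b(d_3tv+d_4u^2)+d_5a^3+d_6b^3 .
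\]
Consider the line $a+b=t+u+v=m_0v+m_1u=0$. At its points with $a\neq0$, all linear parts
vanish on $y=(1,1,1)$, while $o_1,o_2$ are independent. By Lemma~\ref{lem!rank}(b) with
$O'=k$, the cubic $\Phi$ vanishes on this line. This gives $d_5=d_6$ and one nontrivial
condition on $d_1,\dots,d_4$. Therefore $\dim V\leq4+4$.

\paragraph{Quadric type.}
Impose the linear condition that $\kappa$ does not vary.

\emph{Step 1.} We show that the class of $f$ in $M_3$ varies in a space of dimension at
most four. By (\ref{eq!I1}), the presentation of $M_3$ extends to a self-dual complex
\begin{equation}\label{eq!M3}
0\to P(-4)^4\to P(-3)^8\to P(-2)^4 .
\end{equation}
Its maximal minors have grade at least two by Lemma~\ref{lem!M3}, so it is exact by the
Buchsbaum--Eisenbud criterion (\cite{Ei} Theorem~20.9). In the bidegree of $f$, that is,
odd of degree four and weight zero, its terms have dimensions $1,6,11$ if $\zeta_0$ is
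missing, and $1,7,11$ if $\zeta_2$ is missing. So this piece of $M_3$ has dimension $6$ or
$5$. There are respectively two lines $\Lambda_i$, or one.

Restrict the sheaf associated to $R_\ep$ to $\Lambda_i$. The group $\mu_3$ acts trivially
on $\Lambda_i$ and freely on its preimage. So the three eigensheaves are invertible
modules over the invariant one, and are locally isomorphic. One eigensheaf is generated
by $w,\eta_0$, with relations $o_i,e_{3-i}$ of determinant $\pm(\xi_i^2-\kappa\zeta_i^2)$.
Another is generated by $\eta_i$, with the single relation $f$. Comparing Fitting ideals,
we find that $f|_{\Lambda_i}$ is a multiple of $(\xi_i^2-\kappa\zeta_i^2)\eta_i$. This is one
linear condition on the class of $f$ for each line. The conditions are independent, as
they concern different monomials.

\emph{Step 2.} Impose also that the class of $f$ does not vary. After trivial changes of
the relations, $f$ itself does not vary and (\ref{eq!I2}) still holds. Then
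$\sum(\dot C_ke_k-\dot D_ko_k)=0$. By the exactness of (\ref{eq!M3}), a trivial change of
$w$ and $\eta$ gives $\dot C=\dot D=0$. Only the variation $\Phi$ of $F$ remains, and it
matters only modulo $Q$.

\emph{Step 3.} We show that $\Phi$ lies in $I=\Ann M$. First, the ideal of $\Sigma$ is
principal modulo $Q$. Indeed, $P/(Q)$ becomes factorial when $\xi_1$ is inverted, so we
can choose a bihomogeneous $F_\Sigma\in P/(Q)$, not divisible by $\xi_1$, which generates
the ideal after this localization. In $P/(Q,\xi_1)$ a product of nonzero bihomogeneous
elements is nonzero, because $\xi_0^2+\kappa N(\zeta)$ is either irreducible or divides
every bihomogeneous multiple of its factor $\xi_0-\sqrt{-\kappa}\,\zeta_0$. So powers of
$\xi_1$ can be cancelled, and the coordinate ring of $\Sigma$ is
$P_\Sigma=P/(Q,F_\Sigma)$. Since $\deg\Sigma=12$, the form $F_\Sigma$ is a sextic.

It follows that $M=R/P_\Sigma$ is Cohen--Macaulay of dimension two, so $I$ has no embedded
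primes. Let $\mathfrak p$ be a minimal prime of $I$, and put $O'=(P/I)_{\mathfrak p}$. By
Lemma~\ref{lem!M3}, $M_3$ is cyclic at $\mathfrak p$. So
$M_3\otimes O'=M\otimes O'\cong O'$, and Lemma~\ref{lem!rank}(b) gives $\Phi=0$ in $O'$.
Hence $\Phi\in I$.

\emph{Step 4.} Up to a shift of character,
\[
IP_\Sigma=\Hom(R,P_\Sigma)\cong\omega_R(-3)\cong R(-2).
\]
In degree four, each character of this module has dimension $3$. So $\Phi$ modulo $Q$
lies in a space of dimension three, and $\dim V\leq1+4+3$. \qed

\section{The construction in arbitrary characteristic}\label{sec!construction}

We have not yet shown that the fibres of $\sM$ are nonempty. The following proposition
is proved in Subsection~\ref{sub!exist}.

\begin{prop}\label{prop!exist}
Let $c_0=c_1=0$, and let $g$ and then $\mu$ be general over $k$. The standard relations
present a ring $R$ such that $G$ acts freely on $\Proj R$. The quotient is a numerical
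Campedelli surface with ample canonical class and a torsion class of order six.
\end{prop}

\begin{theorem}\label{thm!main}
Let $k$ be an algebraically closed field of any characteristic.
\begin{enumerate}
\item There exist numerical Campedelli surfaces over $k$ with torsion $\Z/6$ and ample
canonical class.
\item The coarse moduli space of all numerical Campedelli surfaces over $k$ with torsion
$\Z/6$ is an irreducible, normal, rational variety of dimension six.
\item The moduli stack of their canonical models is smooth over $\Z$. In particular, if
$k$ has positive characteristic, each canonical model lifts to the Witt ring $W(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition~\ref{prop!exist} and Theorem~\ref{thm!ring}(c), and
part (c) from Theorem~\ref{thm!stack}. By the latter theorem $\sM_k$ is smooth, and
$\sM^\circ_k$ is dense in it and open in $\sP_k$. So the moduli space is normal,
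irreducible and birational to $\sP_k/\iota$, where $\iota$ replaces $\tau$ by $-\tau$.

The involution $\iota$ exchanges $a\leftrightarrow b$, $u\leftrightarrow v$ and
$y_0\leftrightarrow y_2$, and reverses the order of the relations. This changes the signs
of $\lambda$ and $\mu$, which we restore by $y\mapsto-y$. On $\sP$ we get
\[
c_0\leftrightarrow c_1,\qquad \alpha_0\leftrightarrow\gamma_1,\qquad
\alpha_1\leftrightarrow\gamma_0,\qquad \beta\mapsto-\beta,\qquad\mu\mapsto\mu .
\]
The extension $k(c_0,c_1)/k(c_0+c_1,c_0c_1)$ is Galois in every characteristic. Its group
$\langle\iota\rangle$ acts semilinearly on the four dimensional space of linear forms in $g$
modulo (\ref{eq!lin}). By Galois descent, this space has an invariant basis
$g_1,\dots,g_4$. Therefore
\[
k(\sP_k)^\iota=k\bigl(c_0+c_1,\ c_0c_1,\ g_2/g_1,\ g_3/g_1,\ g_4/g_1,\ \mu/g_1^2\bigr).
\qedhere
\]
\end{proof}

\begin{cor}\label{cor!fields}
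With at most finitely many exceptions, all of them finite fields, every field is a field
of definition of a numerical Campedelli surface with torsion $\Z/6$.
\end{cor}

\begin{proof}
The smooth surfaces in the universal family over $\sM^\circ$ give an open subset of the
chart $\{\beta=1\}\subset\A^6_\Z$ of $\sP$, which meets every fibre. Its complement is
defined by polynomials over $\Z$ of degree at most some $d$, which do not all vanish
identically in any characteristic. So the open subset has a point over every field with
more than $d$ elements.
\end{proof}

\subsection{The proof of Proposition~\ref{prop!exist}}\label{sub!exist}

Write $\alpha=\alpha_0$, $\gamma=\gamma_1$ and $\sigma=\gamma_0=-\alpha_1$. We fix general values
of $\alpha,\beta,\gamma,\sigma$ and let $\mu$ tend to zero. We have $D'=aD^a+bD^b$, where
\begin{gather*}
D^a=\bigl(\gamma v^2,\ (\gamma+\sigma)tv,\ \sigma uv,\ (\beta-\alpha+\sigma)tu\bigr),\\
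D^b=\bigl(-(\beta+\gamma+\sigma)tv,\ -\sigma uv,\ (\alpha-\sigma)tu,\ \alpha u^2\bigr),
\end{gather*}
and
\begin{align*}
\Delta_0&=-t^3+2tuv-v^3,& \Delta_1&=uv^2-t^2v-tu^2,\\
\Delta_2&=tv^2+t^2u-u^2v,& \Delta_3&=t^3-2tuv+u^3 .
\end{align*}
Let $\Lambda\subset\PP^4$ be the line $t=u=v=0$. We project from $\Lambda$ to the plane $\PP^2$
given by $a=b=0$.

\emph{Step 1.} Let $\Gamma\subset\PP^2$ be the scheme $\Delta=0$. On $\Gamma$ we have $tuv\neq0$,
by $\Delta_0$ and $\Delta_3$, and $tu\neq v^2$, by $\Delta_1$. So $\Gamma$ is finite, and has
length six by Hilbert--Burch. Let $W$ be the determinant of the last three rows of $A$,
after the first column has been replaced by $D^a$. At each point of $\Gamma$,
\begin{equation}\label{eq!gamma}
W\neq0\qquad\text{and}\qquad\operatorname{rank}\,(A\,|\,D^a\,|\,D^b)=4 .
\end{equation}
Indeed, it is enough to check this for $(\alpha,\beta,\gamma,\sigma)=(0,1,0,0)$. There
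$D^a=(0,0,0,tu)$, $D^b=(-tv,0,0,0)$ and $W=tu(tu-v^2)$, and the two middle rows of $A$ are
independent.

\emph{Step 2.} Consider the quintics $F^a=\Delta\cdot D^a$ and $F^b=\Delta\cdot D^b$. We claim
that the scheme $Z=\{F^a=F^b=0\}$ is the disjoint union of $\Gamma$, the reduced point
$u=v=0$, and six free $\mu_3$-orbits.

On the line $t=0$ the quintics are $-v^2(\gamma v^3+\sigma u^3)$ and
$u^2(\alpha u^3-\sigma v^3)$, which have no common zero. So $Z$ is finite, of length
$25=6+1+6\cdot3$. It is $\mu_3$-stable and contains $\Gamma$ and the point $u=v=0$. It
therefore suffices to find points of $Z\setminus\Gamma$ in six distinct free orbits.

Put $\beta=1$ and $(\alpha,\gamma,\sigma)=h(\alpha',\gamma',\sigma')$, so that
$F^a=tu\Delta_3+hF^a_1$ and $F^b=-tv\Delta_0+hF^b_1$. Isolated solutions of two equations in
the plane for $h=0$ are limits of solutions for general $h$. Three such solutions are
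\[
(t:u:v)=(1:0:-1),\quad(1:-1:0),\quad(1:1:1).
\]
Where $u\Delta_3\neq0$ and $h\neq0$, we may also define $Z$ by
$F^a=v\Delta_0F^a_1+u\Delta_3F^b_1=0$. For $h=0$ these equations become
\[
t=0,\qquad \alpha'u^9-\sigma'u^6v^3+\sigma'u^3v^6+\gamma'v^9=0 .
\]
For general coefficients, this cubic in $u^3/v^3$ has three distinct nonzero roots, in
every characteristic. The six orbits found are distinct, free and disjoint from $\Gamma$,
which proves the claim.

\emph{Step 3.} We solve (\ref{eq!std}) for $\mu=0$, away from $\Lambda$. Over $\Gamma$, the
equation $Ay=D'$ forces $a=b=0$, by (\ref{eq!gamma}). Over an affine chart of
$\PP^2\setminus\Gamma$, it says that $aF^a+bF^b=0$ and that $y$ is a certain linear function of
$a,b$. By (\ref{eq!I1}) and (\ref{eq!I2}), which the standard relations satisfy, the vector
$By-(C'_0,0,0,C'_3)$ is then killed by $A^t$. So it equals $\Psi\Delta$, with $\Psi$ a
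quadratic form in $a,b$. The scheme of solutions is thus
\begin{equation}\label{eq!zero}
aF^a+bF^b=0,\qquad\Psi(a,b)=1 .
\end{equation}
Its quotient by $\mu_2$ is the open subset $\Psi\neq0$ of the blowup of $\PP^2\setminus\Gamma$
along $Z\setminus\Gamma$.

\emph{Step 4.} We construct the rings. Let $R_\mu$ be the module presented by
(\ref{eq!std}). It is generated by $1$ outside $\Gamma\subset\PP^4$, since elsewhere $A$ or $B$
has rank three. By Step~3, its support has codimension at least two for $\mu=0$, and hence
for $\mu$ in a neighbourhood $U$ of $0\in\A^1$. By (\ref{eq!I1}) and (\ref{eq!I2}), the
presentation extends to a self-dual complex, shaped as in Proposition~\ref{prop!res} with
$\nu=0$. This is exact for $\mu\in U$, by the Buchsbaum--Eisenbud criterion.

So the $R_\mu$ form a flat Cohen--Macaulay family over $U$. The total module is generated by
$1$ outside a subset of codimension two in its support. It equals its module of sections
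over the complement of that subset, and so it is a bigraded ring. Self-duality gives
$\omega_{R_\mu}\cong R_\mu(1)$, compatibly with characters. This isomorphism is $R_\mu$-linear,
because $R_\mu$ is generically a quotient of $P$. Thus $S_\mu=\Proj R_\mu$ is a connected
Gorenstein surface with $\omega=\Oh(1)$, $\omega^2=12$ and $H^1(\Oh)=0$.

\emph{Step 5.} We show that $G$ acts freely on $S_\mu$ away from $\Lambda$. The fixed locus of
$\mu_3$ in $\PP^4$ consists of the coordinate point $t$ and the two lines with coordinates
$(v,a)$ and $(u,b)$. On these lines the relations $o_3$ and $o_0$ give $\gamma va^2=0$ and
$\alpha ub^2=0$ respectively. As $\Gamma$ contains no coordinate point, only points of $\Lambda$
remain.

The fixed locus of $\mu_2$ is the union of $\Lambda$ and $\PP^2$. Multiply the relation
$ay_0=\Delta_0+C'_0$ by $y_0$, and compute $\Delta_0y_0$ by Cramer's rule from the last three even
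relations. This gives $a(y_0^2-W)\in(b)+(a,b)^2$. As $a,b$ is a regular sequence, we get
$y_0^2\equiv W$ modulo $(a,b)$. By (\ref{eq!gamma}), the odd function $y_0/t^2$ is a unit at the
points over $\Gamma$, so $\mu_2$ acts freely there.

For $\mu\neq0$, the even relations show that $S_\mu$ misses $\Lambda$. Hence $X_\mu=S_\mu/G$ is a
connected Gorenstein surface with $K$ ample, $K^2=2$, $H^1(\Oh)=0$ and
$H^0(K)=(R_\mu)_{1,0}=0$. The torsor $S_\mu$ defines a class of order exactly six, since
$H^0(\Oh_{S_\mu})=k$. It remains to prove that $X_\mu$ is smooth for general $\mu$.

\emph{Step 6.} We show that $(S_0\setminus\Lambda)/G$ is smooth. The surface
$Y=(S_0\setminus\Lambda)/\mu_2$ is Cohen--Macaulay of pure dimension two. By Step~3 it is
integral and birational to $\PP^2$, with finitely many points over $\Gamma$. At these points
$Y\to\PP^2$ is a local isomorphism, by Zariski's main theorem. By Step~2, $Y$ is then smooth
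except possibly over the six orbits, and smoothness descends along the flat map
$Y\to Y/\mu_3$. Over the six orbits, $Y/\mu_3$ is open in the blowup of $\PP^2/\mu_3$ at six
reduced smooth points, so it is smooth there too.

\emph{Step 7.} Blow up the ideal $(t,u,v)$ in the total space of the family $S_\mu$, and divide
by $G$. We get a projective morphism $\mathcal X\to U$, with fibre $X_\mu$ for $\mu\neq0$. We
claim that, near the exceptional divisor, it is smooth outside the fibre $\mu=0$.

By the symmetry $\iota$ we may work in the chart $a=1$, $b=s$. The first three odd relations
eliminate $y$. By (\ref{eq!I1}) and (\ref{eq!I2}), the first three even relations follow from
the others. The remaining two are
\[
L_1+L_3=0,\qquad\mu+L_2+L_4=0,
\]
where $L_i$ is a form of degree $i$ in $t,u,v$ with coefficients in $k[s]$, and
\[
L_1=s^3C'_0-C'_3,\qquad L_2=(v-st)C'_0-D'_3 .
\]
After blowing up and dividing by $\mu_2$, the equations are
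\begin{equation}\label{eq!blow}
L_1+zL_3=0,\qquad\mu=-z(L_2+zL_4).
\end{equation}
Now $(t:u:v)$ lies in a chart of $\PP^2$, and $z$ is the square of the exceptional coordinate.
The coefficients of $u$ and $v$ in $L_1$ are $s^2(\alpha s^3+\sigma)$ and $\sigma s^3-\gamma$, which
never vanish together. So the first equation defines a threefold which is smooth along $z=0$,
with $z$ as a coordinate. The function $\mu$ is a unit times $z$ where $L_2\neq0$. It is a product
of two coordinates at the smooth points of the curve $L_1=L_2=0$. So it suffices to show that
this curve is smooth, either before or after dividing by $\mu_3$; in the first case we use flat
descent on the fibres with $\mu\neq0$.

For $s=0$ we have $L_1=-\gamma v$ and $L_2=\sigma v^2-(\beta-\alpha+\sigma)tu$. These meet
transversally, so the curve is smooth there. For $s\neq0$ we divide by $\mu_3$, which amounts to
using the invariant coordinates $r=s^3$, $t'=st$, $u'=s^2u$ and $v$. Then
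\[
C'_0=\alpha u'+\beta t'+\sigma v,\qquad C'_3=-\sigma u'-\beta t'+\gamma v,\qquad L_1=rC'_0-C'_3,
\]
and modulo $L_1$ the form $rL_2$ equals
\[
\Theta=(v-t')C'_3-(\beta-\alpha+\sigma)t'u'-\alpha u'^2 ,
\]
which does not involve $r$. The conic $\Theta=0$ is smooth and misses the point $C'_0=C'_3=0$.
Indeed, for $\sigma=0$ its half-discriminant is $(\alpha-\gamma)(\beta^2-\alpha\gamma)$, and its value at
that point is $-\beta t'^2$. So our curve is isomorphic, through $r=C'_3/C'_0$, to an open subset
of a smooth conic. This proves the claim.

By Steps~6 and~7, the closure in $\mathcal X$ of the singular points of the $X_\mu$ with
$\mu\neq0$ misses the fibre $\mu=0$. Since $\mathcal X\to U$ is proper, only finitely many $X_\mu$
are singular. \qed

\section{Final remarks and questions}\label{sec!final}

\begin{rem}
For the surfaces of \cite{NP}, the equation denoted there by $e^{szy}_4$ becomes a cubic
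containing $\Sigma$, because their variable $z_4$ is set to zero. For ordinary type the eight
linear parts are independent, so there is no such cubic. Hence those surfaces lie in the divisor
$\sM\setminus\sM^\circ$. This confirms the expectation of \cite{NP} Section~4 that their family
is not complete.
\end{rem}

\begin{rem}
Theorem~\ref{thm!main}(c) also determines the algebraic fundamental group. In characteristic
zero it is $\Z/6$, since its order is at most nine. In characteristic $p$ it is a quotient of
$\Z/6$, by specialization, and it has no quotient of order $p$, since $H^1(\Oh_X)=0$. So it is
$\Z/6$ for $p\geq5$, $\Z/2$ for $p=3$, and $\Z/3$ for $p=2$.
\end{rem}

\begin{rem}
We have not computed the complement of $\sM^\circ$ in $\sP$, nor decided which quadrics of
Lemma~\ref{lem!quadrics} occur. We also do not know whether Corollary~\ref{cor!fields} has any
exceptions.
\end{rem}

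\begin{rem}
Surfaces with $K^2=2$ and $h^1(\Oh)=h^2(\Oh)=1$, the analogues of the nonclassical Godeaux
surfaces of \cite{Li}, fall outside our definition. In characteristics $2$ and $3$, do the
commutative group schemes of order six other than $\mu_6$ give such surfaces by a similar
construction?
\end{rem}

\end{document}
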